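\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\defi}{d}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{pconj}{Principal Conjecture}
\newtheorem*{iconj}{Intermediate Conjecture}
\newtheorem*{mainintro}{Theorem \ref{main}}
\newtheorem*{btintro}{Proposition \ref{BT}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dense pseudofinite subgroups]{Simple groups of finite Morley rank with a dense pseudofinite subgroup are algebraic}
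\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinite simple group of finite Morley rank is a Chevalley group over an algebraically closed field if and only if it has a pseudofinite subgroup which lies in no proper definable subgroup. This settles U\u{g}urlu's Intermediate Conjecture, and shows that the Cherlin--Zilber conjecture is equivalent to the pseudofiniteness of the fixed points of generic automorphisms. The proof goes through a Borel--Tits theorem for stable groups, and it identifies every non-abelian definably simple stable group with such a subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Algebraicity Conjecture} of Cherlin and Zilber predicts that every infinite simple group of finite Morley rank is a Chevalley group over an algebraically closed field. Most of the work on it follows the pattern of the classification of the finite simple groups (see \cite{abc,bn}). Hrushovski \cite{hru} suggested another link with finite groups: the fixed points of a generic automorphism behave in many ways like a pseudofinite structure. U\u{g}urlu \cite{ug} divided this approach into two statements. In both, $G$ is an infinite simple group of finite Morley rank, $\alpha$ is a generic automorphism of $G$, and $C_G(\alpha)$ is its group of fixed points.

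\begin{pconj}
The group $C_G(\alpha)$ is pseudofinite.
\end{pconj}

\begin{iconj}
If $C_G(\alpha)$ is pseudofinite, then $G$ is a Chevalley group over an algebraically closed field.
\end{iconj}

Call a subgroup of $G$ \emph{dense} if no proper definable subgroup contains it. The main theorem of \cite{ug} says that if $\alpha$ is any automorphism for which $C_G(\alpha)$ is dense and pseudofinite, then $S\leqslant C_G(\alpha)\leqslant\aut(S)$ for a (twisted) Chevalley group $S$ over a pseudofinite field. It does not identify $G$.

Karhum\"aki and U\u{g}urlu \cite{ku} identified $G$ with $\mathrm{PSL}_2(K)$ when $G$ has Pr\"ufer $2$-rank $1$, the automorphism $\alpha$ is \emph{supertight}, and all the groups $C_G(\alpha^n)$ are pseudofinite; see also \cite{ka2}. Kowalski and U\u{g}urlu Kowalski \cite{kuk} then showed that generic automorphisms are supertight. For use in the same programme, Berkman and Borovik \cite{bb} proved an identification theorem in Pr\"ufer rank at least $3$, under hypotheses on proper subgroups and on centralizers. To our knowledge, the Intermediate Conjecture itself has remained open.

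We prove it here. Neither the automorphism nor the finiteness of the rank is needed.

\begin{mainintro}[short form]
Let $G$ be a non-abelian definably simple stable group with a dense pseudofinite subgroup $P$. Then $G$ is definably isomorphic to a Chevalley group over a definable field $K$. If $G$ is superstable, in particular if it has finite Morley rank, then $K$ is algebraically closed.
\end{mainintro}

The full statement also locates $P$. It lies between a (twisted) Chevalley group $S$ over a pseudofinite subfield of $K$, in its standard embedding, and the group of inner-diagonal automorphisms of $S$. It equals the latter group if $P=C_G(\alpha)$.

It follows that the Principal Conjecture, which remains open, is equivalent to the Algebraicity Conjecture (Corollary~\ref{equiv}). In finite Morley rank the converse of the theorem holds too (Corollary~\ref{iff}). There we can also drop simplicity: the connected component of the definable hull of any pseudofinite subgroup is, modulo its solvable radical, a product of simple algebraic groups (Theorem~\ref{general}).

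The main step is an analogue of the theorem of Borel and Tits \cite{bt} on abstract homomorphisms, with a stable group as the target.

\begin{btintro}[short form]
Let $S$ be a (twisted) Chevalley group over an infinite perfect field $F$, embedded in a stable group $G$. Assume that $F$ is pseudofinite or that $G$ is superstable. Then the definable hull of $S$ is, modulo a nilpotent normal subgroup, a finite direct product of Chevalley groups over extensions of $F$.
\end{btintro}

To prove it, we build a definable ring $R$ from the hull of a maximal unipotent subgroup of $S$, and consider the hull $\Gamma$ of the diagonal copy of $S$ in $G\times\GL_n(R)$. Finitely many translates of the big Bruhat cell cover $S$. This forces the corresponding cell to be generic in $\Gamma$, and we deduce that $\Gamma\to\GL_n(R)$ has central kernel.

Two of the ideas come from earlier work. That a subgroup of a stable group has the same generic properties as its hull is due to Wagner \cite{wa}. Making a ring out of the closure of a root subgroup is a device used for linear representations by Kassabov and Sapir \cite{ks} and by Rapinchuk \cite{ra}, and our version of it is close to Zilber's field theorem. The classification of the finite simple groups enters only through Fact~\ref{structure}. We use no classification results for groups of finite Morley rank.

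Section~\ref{prelim} collects what we need on stable groups, Chevalley groups and pseudofinite groups. Section~\ref{hulls} proves Proposition~\ref{BT}. Section~\ref{proofmain} proves the main theorem and its consequences.

\section{Preliminaries}\label{prelim}

\subsection{Stable groups and definable hulls}

We fix a stable structure $M$, with its imaginary sorts, and work in a monster model extending $M$. Stable groups may carry additional structure, and definable sets may use parameters. A set is \emph{type-definable} if it is the intersection of a small family of definable sets. Our type-definable groups are always subgroups of definable groups.

A \emph{morphism} of type-definable groups is a homomorphism with type-definable graph. By compactness it is the restriction of a definable function. Images and preimages of type-definable groups under morphisms are type-definable. In finite Morley rank, type-definable groups and morphisms are definable, so a reader interested only in that case may ignore the prefix ``type-''.

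\begin{fact}[see {\cite[Chapters 1 and 5]{po}}]\label{stable}\leavevmode
\begin{enumerate}
\item A uniformly definable family of sets contains no infinite chain. Any intersection of uniformly definable subgroups is a finite subintersection (Baldwin--Saxl). In particular, centralizers are definable, and subgroups of definable groups have finite centralizer dimension.
\item A type-definable subgroup is an intersection of definable subgroups.
\item Let $K$ be an infinite type-definable field. Then $K^+$ and $K^\times$ have no proper type-definable subgroups of finite index. If $Y$ is definable, then $K\cap Y$ or $K\setminus Y$ is \emph{generic}, that is, finitely many of its additive translates cover $K$. Finitely many multiplicative translates of such a generic set cover $K^\times$.
\end{enumerate}
\end{fact}

\begin{fact}[Cherlin--Reineke \cite{cr}; see also \cite{br}]\label{rings}
The Jacobson radical $J$ of a stable commutative ring $R$ is nilpotent, and $R/J$ is a finite product of fields.
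\end{fact}

\begin{fact}[Cherlin--Shelah \cite{cs}]\label{ssfield}
An infinite superstable field is algebraically closed.
\end{fact}

Let $A$ be a small subgroup of a definable group $G$. Its \emph{definable hull} $\defi(A)$ is the intersection of the definable subgroups containing $A$. By Fact~\ref{stable}, it is the least type-definable subgroup containing $A$.

Suppose that $G$ is defined over $M$ and $A\leqslant G(M)$. The intersection of the subgroups which contain $A$ and are defined by instances of a given formula is definable and $M$-invariant. Hence $\defi(A)$ is an intersection of $M$-definable subgroups. In particular, $A$ is dense in $G(M)$ if and only if $\defi(A)=G$.

\begin{lemma}\label{hull}
Let $A$ and $B$ be small subgroups of a definable group.
\begin{enumerate}
\item If $f$ is a morphism defined on $\defi(A)$, then $f(\defi(A))=\defi(f(A))$. Two such morphisms which agree on $A$ are equal.
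\item If $B$ normalizes (centralizes) $A$, then $\defi(B)$ normalizes (centralizes) $\defi(A)$.
\item If $B$ has finite index in $A$, then $\defi(B)$ has finite index in $\defi(A)$.
\item If $A$ is a subring of a definable commutative ring, then its additive hull is a subring.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Images, preimages and equalizers are type-definable.

$(b)$ For centralizers, use their definability twice. Suppose that $B$ normalizes $A$. If $D\geqslant A$ is definable, then $\bigcap_{b\in B}bDb^{-1}$ is definable and contains $A$, and its normalizer contains $\defi(B)$. These groups intersect in $\defi(A)$.

$(c)$ We may assume that $B$ is normal in $A$. Then $A\defi(B)$ is a group and a finite union of cosets of $\defi(B)$, so it equals $\defi(A)$.

$(d)$ By $(a)$, we have $a\defi(A)\subseteq\defi(A)$ for $a\in A$. Thus for $y\in\defi(A)$ we have $yA\subseteq \defi(A)$, and so $y\defi(A)=\defi(yA)\subseteq\defi(A)$.
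\end{proof}

The next lemma is a form of Wagner's theorem on generics of arbitrary subgroups \cite{wa}. In finite Morley rank, it says in essence that a definable \emph{set} containing $A$ contains all of $\defi(A)$ up to a set of smaller rank. We prove the form that we use.

\begin{lemma}\label{generic}
Let $A$ be a small subgroup of a definable group $G$, and let $X\subseteq G$ be type-definable. Assume one of the following.
\begin{enumerate}
\item $A\subseteq X$.
\item $A$ has no proper subgroup of finite index, and finitely many sets $aX$ with $a\in A$ cover $A$.
\end{enumerate}
Then any finitely many sets $gXh$ with $g,h\in\defi(A)$ have a common point in $\defi(A)$.
\end{lemma}

\begin{proof}
By compactness we may assume that $X$ is definable. Let $\Sigma$ be the Stone space of the Boolean algebra of subsets of $G$ generated by all $gXh$ with $g,h\in G$. The group $G\times G$ acts on $\Sigma$ by translations. The formula $x\in yXz$ is stable, so $\Sigma$ has finite Cantor--Bendixson rank and $\{(g,h)\mid gXh\in q\}$ is definable for every $q\in\Sigma$ (see \cite[Chapter 1]{pi}). Therefore the setwise stabilizer of a finite subset of $\Sigma$ is definable.

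Let $C$ be the set of those $q\in\Sigma$ all of whose members meet $A$. It is closed, non-empty and $A\times A$-invariant. Its last non-empty Cantor--Bendixson derivative $E$ is finite and $A\times A$-invariant.

In case $(a)$, the set $X$ belongs to every $q\in E$. In case $(b)$, the group $A\times A$ fixes every $q\in E$. Such a $q$ contains one of the finitely many sets $aX$, so again it contains $X$.

The stabilizer of $E$ is definable and contains $A\times 1$ and $1\times A$, so it contains $\defi(A)\times\defi(A)$. Hence each $q\in E$ contains $gXh$ for all $g,h\in\defi(A)$. Any finite intersection of these sets belongs to $q$, and therefore meets $A$.
\end{proof}

\subsection{Chevalley groups and pseudofinite groups}\label{chev}

Let $F$ be an infinite perfect field of characteristic $p\geqslant 0$. A (twisted) Chevalley group over $F$ comes with an adjoint absolutely simple algebraic $F$-group $H\leqslant\GL_n$, which we call its \emph{ambient group}, and a subgroup $\widehat S\leqslant H(F)$. There are two cases.

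\begin{itemize}
\item[(I)] (Chevalley and Steinberg groups.) The group $H$ is quasi-split and splits over a Galois extension of $F$ of degree at most $3$, and $\widehat S=H(F)$. We put $\varepsilon=1$ and $j(x)=x$ for $x\in F$.
\item[(II)] (Suzuki and Ree groups.) The group $H$ is split, of type $B_2$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$. The field $F$ has an automorphism $\theta$ with $\theta^2(x)=x^p$, and $\widehat S$ is the group of fixed points of the associated automorphism $\sigma$ of $H(F)$. We put $\varepsilon=2$ and $j(x)=(x,\theta(x))$.
\end{itemize}

Let $\bB$ be the standard Borel subgroup of $H$. Let $\bU$ and $\bV$ be the unipotent radicals of $\bB$ and of its opposite. Put
\[
U=\widehat S\cap\bU(F),\quad V=\widehat S\cap\bV(F),\quad S=\langle U,V\rangle,\quad B=S\cap\bB(F).
\]
Then $S$ is the \emph{(twisted) Chevalley group}. Note that for Steinberg groups $F$ is the fixed field of the twisting automorphism.

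\begin{fact}[see \cite{ca}, {\cite[\S 11]{st}}, {\cite[\S 21]{bo}}]\label{lie}\leavevmode
\begin{enumerate}
\item The group $S$ is infinite and simple, and it is normal in $\widehat S$ with abelian quotient. Some element of $S$ conjugates $\bU$ to $\bV$, and so $U$ to $V$.
\item The group $S$ is a finite union of sets $wVB$ with $w\in S$. For every commutative $F$-algebra $R$ we have $\bV(R)\cap\bB(R)=1$.
\item There are $F$-subgroups $\bU=\bU_1>\dots>\bU_{m+1}=1$ and $F$-homomorphisms $c_i\colon\bU_i\to\mathbb G_a^{\varepsilon}$ with kernel $\bU_{i+1}$, such that the groups $U_i=U\cap\bU_i(F)$ satisfy $c_i(U_i)=j(F)$.
\item The chain in $(c)$ can be chosen so that an abelian subgroup $T\leqslant B$ normalizes every $U_i$ and has the following property. For each $i\leqslant m$ there is $k\geqslant1$ such that, for every $s\in F^\times$, some element of $T$ acts on $U_i/U_{i+1}\cong j(F)$ by $j(x)\mapsto j(s^kx)$.
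\end{enumerate}
\end{fact}

We indicate how to read $(b)$--$(d)$ from the references. Part $(b)$ is the Bruhat decomposition, since $BwB=(U\cap wVw^{-1})wB$.

In case (I), filter $\bU$ by the heights of roots. The quotients are vector groups on which the maximal split torus acts with non-zero weights, and we refine them by weight lines. For $T$ we take the image of the $F$-points of the maximal split torus of the simply connected cover.

In case (II), each step of the chain removes one $\sigma$-orbit $\{r,\bar r\}$ of positive roots, with $r$ short. Up to signs, $c_i$ consists of the two root coordinates \cite[\S13.6]{ca}. For $T$ we take the intersection of $S$ with the standard torus. The element $h_r(s)h_{\bar r}(\theta(s))$ of $\widehat S$ is inverted by the longest Weyl element, so its square lies in $T$. This element multiplies the $r$-coordinate by $s^{2+b\theta}$ for an integer $b$. Since $(2+b\theta)(2-b\theta)=4-pb^2\neq0$, we may take $k=2|4-pb^2|$.

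\medskip
A group or field is \emph{pseudofinite} if it is an infinite model of the theory of finite groups or fields. For a subgroup $P$ of a stable group this refers to the pure group $P$. Nothing is assumed about the structure induced on it. The following result builds on work of Wilson \cite{wi}, Ryten, Khukhro and U\u{g}urlu \cite{ug}, among others.

\begin{fact}[Karhum\"aki {\cite[Theorem 1.1]{ka}}]\label{structure}
A pseudofinite group $P$ of finite centralizer dimension has definable normal subgroups $Q\leqslant L$ with the following properties. The group $Q$ is solvable, and $C_{P/Q}(L/Q)=1$. The group $L/Q$ is a direct product of finitely many non-abelian simple groups, each of them finite or a (twisted) Chevalley group over a pseudofinite field.
\end{fact}

\section{Definable Hulls of Chevalley Groups}\label{hulls}

In this section $F$ is an infinite perfect field, and $S$ is a (twisted) Chevalley group over $F$, with the notation of Subsection~\ref{chev}. We assume that $S$ is a subgroup of $G(M)$, where $G$ is a group definable over $M$. We first compare $\defi(S)$ with a linear group over a definable ring, and then pass to the residue fields of that ring.

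By a \emph{definable $F$-algebra} we mean a commutative unital ring $R$ definable over $M$, together with a unital homomorphism $F\to R(M)$. The zero ring is allowed.

\begin{lemma}\label{ring}
Let $G_0$ be an $M$-definable group and $e\colon F^+\to G_0(M)$ a homomorphism. Let $T_0\leqslant G_0(M)$ be an abelian group normalizing $e(F)$, and let $k\geqslant 1$. Assume that for every $s\in F^\times$ there is $t\in T_0$ with $te(x)t^{-1}=e(s^kx)$ for all $x\in F$. Then some subgroup of $G_0$ containing $\defi(e(F))$ is the additive group of a definable $F$-algebra with structure map $e$.
\end{lemma}

\begin{proof}
As $F$ is perfect, we may assume that $k$ is invertible in $F$. By Lemma~\ref{hull}, the groups $A=\defi(e(F))$ and $\defi(T_0)$ are abelian, and the second acts on the first by conjugation. We write $A$ additively. Let $\Lambda$ be the ring of endomorphisms of $A$ generated by $\defi(T_0)$, and let $\Lambda_0$ be the subring generated by $T_0$. The ring $\Lambda$ is commutative and consists of morphisms. Say that $\mu\in\Lambda$ \emph{represents} $a\in F$ if $\mu(e(x))=e(ax)$ for all $x\in F$.

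The elements represented by members of $\Lambda_0$ form a subring $F_0$ of $F$ containing all $k$-th powers. It is infinite, and it is a field because $a^{-1}=a^{k-1}(a^{-1})^k$. Choose distinct $a_0,\dots,a_k\in F_0$. Solving a Vandermonde system, we find $b_0,\dots,b_k\in F_0$ such that, for $0\leqslant l\leqslant k$, the sum $\sum_i b_ia_i^l$ is $1/k$ if $l=k-1$ and is $0$ otherwise. Then
\[
a=\sum_{i=0}^k b_i(a+a_i)^k\qquad\text{for all }a\in F.
\]
Let $\beta_i\in\Lambda_0$ represent $b_i$. It follows that every $a\in F$ is represented by a member $\mu_a$ of the family
\[
\mathcal E=\Big\{\sum_{i=0}^k\beta_i\tau_i \;\Big|\; \text{each $\tau_i$ is $0$ or is induced by an element of $\defi(T_0)$}\Big\}.
\]

\medskip\noindent
\textbf{Claim.} The map $\Lambda\to A$, $\mu\mapsto\mu(e(1))$, is bijective, and $\Lambda=\mathcal E-\mathcal E$.
\medskip

If $\mu(e(1))=0$, then $\mu(e(a))=\mu\mu_a(e(1))=\mu_a\mu(e(1))=0$ for all $a\in F$, so $\mu=0$ by Lemma~\ref{hull}$(a)$. The set $X=\{\mu(e(1))\mid\mu\in\mathcal E\}$ is type-definable and contains $e(F)$. By Lemma~\ref{generic}$(a)$, it meets $y+X$ for every $y\in A$. Thus $A=X-X$, and the claim follows.

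\medskip
Transport the multiplication of $\Lambda$ to $A$. Thus $x*y=\mu(y)$, where $\mu\in\mathcal E-\mathcal E$ satisfies $\mu(e(1))=x$. This makes $A$ a commutative ring, type-definable over $M$, and $e$ is a unital ring homomorphism. In finite Morley rank the proof ends here.

In general we enlarge $A$ by Hrushovski's argument for type-definable fields (see \cite[Chapter 5]{po}). Extend $*$ to an $M$-definable function $G_0\times G_0\to G_0$. By compactness, there is an $M$-definable abelian subgroup $A_1\geqslant A$ such that the commutative, associative, distributive and unit laws for $*$ hold for arguments in $A_1$.

The group $A_2=\{x\in A_1\mid A*x\subseteq A_1\}$ contains $A$. It is definable by Fact~\ref{stable}$(a)$, and it is $M$-invariant. Associativity gives $A*A_2\subseteq A_2$. Therefore $\{y\in A_2\mid y*A_2\subseteq A_2\}$ is an $M$-definable commutative ring containing $A$.
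\end{proof}

Let $R$ be a definable $F$-algebra. The inclusion $S\leqslant G$ and the map $S\leqslant H(F)\to H(R)$ embed $S$ diagonally in the definable group $G\times H(R)$. For a subgroup $A\leqslant S$, we write $A_R$ for the hull of its diagonal image.

\begin{lemma}\label{unipotent}
There is a definable $F$-algebra $R$ with $U_R\cap(G\times1)=1$.
\end{lemma}

\begin{proof}
We find such an algebra for each $U_i$, by descending induction on $i$. For $i=m+1$ take $R=0$.

Assume that $(U_{i+1})_R\cap(G\times 1)=1$. By compactness, some $M$-definable subgroup $D$ of $G\times H(R)$ contains $(U_{i+1})_R$ and meets $G\times1$ trivially. Replace $D$ by the intersection of its conjugates under the diagonal image of $TU_i$. As $TU_i$ normalizes $U_{i+1}$, this preserves the stated properties of $D$, by Fact~\ref{stable}$(a)$.

Now $TU_i$ maps to the definable group $G_0=N_{G\times H(R)}(D)/D$, and $U_{i+1}$ maps to $1$. Let $c\colon\bU_i\to\mathbb G_a$ be the first coordinate of $c_i$. By Fact~\ref{lie}$(c)$, the map $U_i\to G_0$ equals $e\circ c$ for a homomorphism $e\colon F^+\to G_0(M)$. By Fact~\ref{lie}$(d)$, Lemma~\ref{ring} applies to $e$ and the image of $T$. Let $R_1$ be the resulting algebra, and put $R'=R\times R_1$.

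We have $(U_i)_{R'}\leqslant G\times\bU_i(R)\times\bU_i(R_1)$. Consider the two morphisms from $(U_i)_{R'}$ to $R_1^+$ given by
\[
(g,u,u_1)\mapsto (g,u)D\in\defi(e(F))\qquad\text{and}\qquad (g,u,u_1)\mapsto c(u_1).
\]
They agree on the diagonal image of $U_i$, so they are equal. Hence $(g,1,1)\in(U_i)_{R'}$ implies $(g,1)\in D$, and so $g=1$.
\end{proof}

\begin{lemma}\label{central}
For $R$ as in Lemma~\ref{unipotent}, the kernel of the projection $\pi\colon S_R\to H(R)$ is central in $S_R$.
\end{lemma}

\begin{proof}
We identify $S$ with its diagonal image and put $N=\ker\pi$. Then $N\cap U_R=1$. Since $V$ is conjugate to $U$ in $S$, also $N\cap V_R=1$. Let $\Omega$ be the type-definable set $V_RB_R$, and let $C$ be the centralizer of $U$ in $G\times H(R)$. Fix $z\in N$.

\medskip\noindent
\textbf{Claim.} If $x\in\Omega$ and $zx\in\Omega$, then $x^{-1}zx\in C$.
\medskip

Write $x=vb$ and $zx=v'b'$, with $v,v'\in V_R$ and $b,b'\in B_R$. Then $\pi(v)\pi(b)=\pi(v')\pi(b')$. We have $\pi(V_R)\leqslant\bV(R)$ and $\pi(B_R)\leqslant\bB(R)$, and these two groups intersect trivially. So $\pi(v)=\pi(v')$, and therefore $v=v'$. It follows that
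\[
x^{-1}zx=b^{-1}b'\in N\cap B_R.
\]
As $B_R$ normalizes $U_R$, we have $[N\cap B_R,U_R]\leqslant N\cap U_R=1$. This proves the claim.

\medskip
The simple group $S$ is generated by the conjugates of $U$. By Fact~\ref{stable}$(a)$, the centralizer of $S$ in $G\times H(R)$ is thus $\bigcap_{i=1}^l s_iCs_i^{-1}$ for some $s_1,\dots,s_l\in S$.

By Fact~\ref{lie}, the group $S$ has no proper subgroup of finite index and is covered by finitely many sets $w\Omega$ with $w\in S$. So Lemma~\ref{generic}$(b)$ gives $x\in S_R$ such that $xs_i\in\Omega$ and $zxs_i\in\Omega$ for all $i$. By the claim, $x^{-1}zx\in s_iCs_i^{-1}$ for all $i$. Thus $x^{-1}zx$ centralizes $S$, and hence $S_R$. Therefore $z$ is central in $S_R$.
\end{proof}

We turn to fields. Call a field \emph{solvably closed} if it is perfect and has no proper finite Galois extension with solvable Galois group. The multiplicative group of such a field is divisible.

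\begin{lemma}\label{field}
Let $\widetilde K$ be a definable $F$-algebra which is a field, and let $K$ be the additive hull of $F$ in $\widetilde K$. Then $K$ is a perfect subfield. It is algebraically closed if $M$ is superstable, and it is solvably closed if $F$ is pseudofinite.
\end{lemma}

\begin{proof}
By Lemma~\ref{hull}$(d)$, $K$ is a subring. Let $D$ be a definable additive subgroup containing $K$. The group $D'=\{x\in\widetilde K\mid Kx\subseteq D\}$ is definable by Fact~\ref{stable}$(a)$. Hence $K_D=\{y\in\widetilde K\mid yD'\subseteq D'\}$ is a definable ring, and $K\subseteq K_D\subseteq D$. It is a field, since the chain of ideals $y^lK_D$ stabilizes for each $y\in K_D$.

So $K$ is the intersection of the definable subfields $K_D$, and Fact~\ref{ssfield} settles the superstable case. If $p>0$, then $K^p=\defi(F^p)=K$, so $K$ is perfect.

Now let $F$ be pseudofinite and $l\geqslant1$. Let $D$ be a definable subgroup of $\widetilde K^\times$ containing $(K^\times)^l$. Since $F^\times/(F^\times)^l$ is finite, $D$ has finite index in $F^\times D$. The set $Y=F^\times D\cup\{0\}$ is therefore definable, and it contains $F$. By Lemma~\ref{generic}$(a)$, the set $K\setminus Y$ is not generic, so $K\cap Y$ is. By Fact~\ref{stable}$(c)$, the group $D\cap K^\times$ has finite index in $K^\times$, and hence equals $K^\times$. As $D$ was arbitrary, $(K^\times)^l=K^\times$.

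If $p>0$, the image of $x\mapsto x^p-x$ on $F$ has finite index in $F^+$. By Lemma~\ref{hull} the same holds for $K$, so this map is onto $K$.

Suppose that $K$ has a Galois extension of prime degree $l$, with $l$ least possible. Artin--Schreier theory excludes $l=p$. By minimality $K$ contains the $l$-th roots of unity, and then Kummer theory gives a contradiction. So $K$ is solvably closed.
\end{proof}

\begin{lemma}\label{linear}
In the situation of Lemma~\ref{field}, assume that $K$ is solvably closed.
\begin{enumerate}
\item The group $H$ splits over $K$, and $H(K)$ is a Chevalley group over $K$. In particular it is simple.
\item The hull of $S$ in $H(\widetilde K)$ is $H(K)$.
\item The normalizer of $S$ in $H(K)$ is $\widehat S$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The splitting field of $H$ is cyclic over $F$, so it embeds in $K$ over $F$. The Chevalley group $\langle\bU(K),\bV(K)\rangle$ contains the $K$-points of the standard torus, because $K^\times$ is divisible. So it is all of $H(K)$.

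$(b)$ We first show that the hull $D$ of $j(F)$ is $K^\varepsilon$. Only case (II) needs an argument. There $D$ is a subring of $K\times K$ which projects onto both factors. Hence $D\cap(0\times K)$ is $0\times K$ or $0$, and in the first case $D=K\times K$.

In the second case $D$ is the graph of a ring endomorphism $\Theta$ of $K$ extending $\theta$. By Lemma~\ref{hull}$(a)$, we have $\Theta^2(x)=x^p$ for all $x\in K$. This is impossible on the subfield $\mathbb F_{p^2}$ of $K$, every automorphism of which has trivial square.

Now $\defi(U_i)\leqslant\bU_i(K)$ and $c_i(\defi(U_i))=\defi(j(F))=K^\varepsilon$. Descending induction gives $\defi(U_i)=\bU_i(K)$ for all $i$. So the hull of $S$ contains $\bU(K)$ and its conjugate $\bV(K)$. It is contained in $H(K)$, and equality follows from $(a)$.

$(c)$ By $(b)$, the group $S$ is Zariski dense in $H$. In particular its centralizer in $H(K)$ is trivial. Moreover, a regular function on $H$ over $K$ which takes values in $F$ on $S$ is defined over $F$, as one sees by expanding it in an $F$-basis of $K$ containing $1$.

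If $g\in H(K)$ normalizes $S$, conjugation by $g$ is therefore defined over $F$. Since $H$ is adjoint, $g\in H(F)$. In case (II), the elements $g$ and $\sigma(g)$ act in the same way on $S$, so they are equal. Thus $g\in\widehat S$ in both cases. The reverse inclusion is in Fact~\ref{lie}$(a)$.
\end{proof}

We can now describe the hull of $S$ in $G$.

\begin{prop}\label{BT}
Let $S$ be a (twisted) Chevalley group over an infinite perfect field $F$, with ambient group $H$. Suppose that $S\leqslant G(M)$, where $G$ is a group definable in the stable structure $M$. Assume that $F$ is pseudofinite or that $M$ is superstable. Then there are solvably closed fields $K_1,\dots,K_r$ with $r\geqslant1$, embeddings $F\to K_i(M)$, and a surjective morphism
\[
\varphi\colon\defi(S)\to H(K_1)\times\dots\times H(K_r)
\]
with nilpotent kernel, whose restriction to $S$ is induced by these embeddings. The fields and $\varphi$ are type-definable over $M$. If $M$ is superstable, the fields are algebraically closed.
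\end{prop}

\begin{proof}
Take $R$ as in Lemma~\ref{unipotent}, and let $J$ be its Jacobson radical. By Fact~\ref{rings}, $R/J$ is a product of finitely many fields $\widetilde K_i$, $i\in I$. They are definable over $M$, since $J$ is and $R/J$ has finitely many idempotents. Let $K_i$ be the additive hull of $F$ in $\widetilde K_i$. By Lemma~\ref{field}, these fields have the stated properties.

Let $\rho\colon S_R\to\prod_{i\in I}H(\widetilde K_i)$ be $\pi$ followed by reduction modulo $J$. The kernel of $\GL_n(R)\to\GL_n(R/J)$ is nilpotent, because $J$ is. So $\ker\rho$ is nilpotent by Lemma~\ref{central}.

By Lemma~\ref{linear}, $\rho(S_R)$ is a subdirect product of the non-abelian simple groups $H(K_i)$. Such a group projects isomorphically onto the product of some of the factors. Its quotient by any normal subgroup is then also given by the projection onto some of the factors.

The first projection $\eta\colon S_R\to\defi(S)$ is surjective. Apply the last remark to the normal subgroup $\rho(\ker\eta)$. We obtain $I'\subseteq I$ such that the map $S_R\to\prod_{i\in I'}H(K_i)$ is surjective with kernel $(\ker\rho)(\ker\eta)$. This map factors as $\varphi\circ\eta$. The graph of $\varphi$ is an image of $S_R$, so it is type-definable over $M$, and $\ker\varphi=\eta(\ker\rho)$ is nilpotent. Finally $I'\neq\emptyset$, since $S$ is not nilpotent.
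\end{proof}

\section{Proof of the main result}\label{proofmain}

Recall that a group is \emph{definably simple} if it has no proper non-trivial definable normal subgroup. This property is preserved under elementary equivalence.

\begin{theorem}\label{main}
Let $G$ be a non-abelian definably simple stable group with a dense pseudofinite subgroup $P$. Then there are a definable field $K$, a pseudofinite subfield $F\subseteq K$, and a (twisted) Chevalley group $S$ over $F$ with ambient group $H$, such that the following hold.
\begin{enumerate}
\item The group $G$ is definably isomorphic to $H(K)$, which is an untwisted Chevalley group over $K$.
\item The field $K$ is solvably closed. It is algebraically closed if $G$ is superstable, in particular if $G$ has finite Morley rank.
\item Under the isomorphism in $(a)$, we have $S\leqslant P\leqslant\widehat S$.
\item If $P=C_G(\alpha)$ for an automorphism $\alpha$ of the abstract group $G$, then $P=\widehat S$.
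\end{enumerate}
\end{theorem}

We take for $M$ the given stable structure. Until we return to $M$ below, $G$ denotes the corresponding group in the monster model.

\begin{lemma}\label{socle}
The group $G$ has no proper non-trivial type-definable normal subgroup. The group $P$ has a dense normal subgroup $S$ which is a (twisted) Chevalley group over a pseudofinite field.
\end{lemma}

\begin{proof}
A proper type-definable normal subgroup lies in a proper definable subgroup, and so in the intersection of the conjugates of that subgroup. This intersection is definable and normal, hence trivial.

We now argue as in \cite{ug}. By the first statement and Lemma~\ref{hull}$(b)$, every non-trivial subnormal subgroup of $P$ is dense. Such a subgroup is therefore infinite, and its centralizer in $G$ is $Z(G)=1$. In particular it is not abelian. In Fact~\ref{structure} we thus have $Q=1$, and $L$ has exactly one simple factor $S$, which is infinite.
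\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{BT} to the group $S$ of Lemma~\ref{socle}. Here $\defi(S)=G$. The kernel of each component of $\varphi$ is a proper type-definable normal subgroup of $G$, so it is trivial. Hence $r=1$, and $\varphi$ is an isomorphism from $G$ onto $H(K)$, where $K=K_1$.

Since $G$ is definable, $\varphi$ and its image $H(K)$ are definable over $M$. So is the subgroup $\bU(K)$, which is cut out by polynomial equations. So is $K$, which is the image of $\bU(K)$ under the first coordinate of $c_1$. We may therefore return to $M$. Being solvably closed and being algebraically closed are elementary properties, so $(a)$ and $(b)$ follow from Proposition~\ref{BT} and Lemma~\ref{linear}$(a)$.

The map $\varphi$ sends $S$ to its standard copy in $H(K)$, and $P$ normalizes $S$. So $(c)$ follows from Lemma~\ref{linear}$(c)$.

For $(d)$, let $g\in\widehat S$ and $s\in S$. Since $\alpha$ fixes both $s$ and $gsg^{-1}$, we have $\alpha(g)s\alpha(g)^{-1}=gsg^{-1}$. Thus $g^{-1}\alpha(g)\in C_G(S)=1$, and $g\in P$.
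\end{proof}

\begin{remark}
We do not know whether $K$ must be algebraically closed when $G$ is merely stable. This would follow from the conjecture that infinite stable fields are separably closed.
\end{remark}

\begin{remark}\label{descent}
Suppose that $G$ has finite Morley rank and that Theorem~\ref{main} applies to an elementary extension of $G$. The split form of $H$ is defined over $\mathbb Z$, so a first order sentence says that there are parameters defining $K$ and the isomorphism. Hence $G$ itself is definably isomorphic to a Chevalley group over a definable field, which is algebraically closed by Fact~\ref{ssfield}.
\end{remark}

As in \cite{kuk}, an automorphism $\alpha$ of $G$ is \emph{generic} if $(G,\alpha)$ is existentially closed among the models of the Morleyized theory of $G$ with an automorphism.

\begin{corollary}\label{equiv}
The Intermediate Conjecture is true. The Principal Conjecture is equivalent to the Algebraicity Conjecture.
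\end{corollary}

\begin{proof}
Let $G$ be an infinite simple group of finite Morley rank, and let $\alpha$ be generic. We recall from \cite[Theorem 3.5]{kuk} why $C_G(\alpha)$ is dense. The unique generic type of $G$ is $\alpha$-invariant. So $\alpha$ extends to an automorphism of an elementary extension which fixes a realization of this type. That element lies in no proper subgroup definable over $G$. By existential closedness, no such subgroup contains $C_G(\alpha)$. The first statement now follows from Theorem~\ref{main}.

Every infinite simple group of finite Morley rank has an elementary extension with a generic automorphism \cite[Lemma 2.2]{kuk}, and this extension is again simple \cite{po}. By the above and Remark~\ref{descent}, the Principal Conjecture implies the Algebraicity Conjecture. The converse implication is Hrushovski's \cite{hru}, as recalled in \cite{ug}.
\end{proof}

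\begin{corollary}\label{iff}
An infinite simple group $G$ of finite Morley rank is a Chevalley group over an algebraically closed field if and only if it has a dense pseudofinite subgroup.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{main}. Conversely, let $G\cong H(K)$, with $H$ split adjoint and $K$ algebraically closed. We may take $K$ and the isomorphism to be definable in $G$ \cite[Corollary 4.16]{po}. The algebraic closure of the prime field contains a pseudofinite field $F$ (see \cite{fj}).

The additive hull of $F$ is an infinite definable subfield of $K$. It equals $K$, because a field of finite Morley rank has no proper infinite definable subfield \cite{po}. By Lemma~\ref{linear}$(b)$, the Chevalley group of the same type over $F$ is dense in $G$. It is pseudofinite by \cite{wi}.
\end{proof}

The theorem also restricts the finite subgroups of a possible counterexample to the Algebraicity Conjecture.

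\begin{corollary}
Let $G$ be an infinite simple group of finite Morley rank which is not a Chevalley group over an algebraically closed field.
\begin{enumerate}
\item There is a uniformly definable family of proper subgroups such that every finite subgroup of $G$ lies in one of them.
\item Every locally finite subgroup of $G$ lies in a proper definable subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $(a)$ fails. For every finite set $\Delta$ of formulas, choose a finite subgroup $A_\Delta$ which lies in no proper subgroup defined by an instance of a formula in $\Delta$. Take an ultrafilter containing all the sets $\{\Delta\mid\Delta\supseteq\Delta_0\}$. By \L o\'s's Theorem, the ultraproduct of the $A_\Delta$ is dense in the corresponding ultrapower of $G$.

Suppose that $(b)$ fails, and let $A$ be dense and locally finite. Then a suitable ultraproduct of the finite subgroups of $A$ contains $A$. It is again dense in the ultrapower, since the hull of $A$ is defined over $G$.

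In both cases the ultraproduct is infinite, and hence pseudofinite. This contradicts Theorem~\ref{main} and Remark~\ref{descent}.
\end{proof}

Finally, we remove simplicity. Write $\rad(G)$ for the solvable radical of a group $G$ of finite Morley rank. We use three standard facts from \cite{bn}. The radical is definable and solvable. The hull of a solvable subgroup is solvable. A connected group acting definably on a simple algebraic group over an algebraically closed field acts by inner automorphisms \cite[Theorem 8.4]{bn}.

\begin{theorem}\label{general}
Let $G$ be any group of finite Morley rank with a dense pseudofinite subgroup $P$. Then $G^\circ/\rad(G^\circ)$ is a direct product of finitely many (possibly zero) Chevalley groups over algebraically closed fields.
\end{theorem}

\begin{proof}
Take $Q\leqslant L$ as in Fact~\ref{structure}. The group $\defi(Q)$ is solvable and normal, so $Q\leqslant\rad(G)$. The solvable normal subgroup $(P\cap\rad(G))/Q$ of $P/Q$ meets $L/Q$ trivially. So it centralizes $L/Q$, and is trivial.

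Passing to $G/\rad(G)$, we may thus assume that $\rad(G)=1$, that $L=S_1\times\dots\times S_l$ with factors as in Fact~\ref{structure}, and that $C_P(L)=1$. We will use no other consequence of pseudofiniteness.

Each $\defi(S_i)$ is subnormal in $G$, so it has trivial solvable radical. If $S_i$ is infinite, Proposition~\ref{BT} therefore shows that $\defi(S_i)$ is a direct product of definable Chevalley groups over algebraically closed fields. These hulls commute with each other and have trivial centres. So the group $E$ which they generate is their direct product, and it is normal in $G$. The group $G^\circ$ normalizes each simple factor of $E$ and acts on it by inner automorphisms. Hence $G^\circ=E\times C$, where $C=C_{G^\circ}(E)$.

Let $P_0$ consist of the elements of $P\cap G^\circ$ which normalize every $S_i$ and centralize the finite ones. It has finite index in $P$, so $\defi(P_0)=G^\circ$.

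Let $S_i$ be infinite, and project $G^\circ$ onto a simple factor of $\defi(S_i)$. This maps $S_i$ isomorphically onto its standard copy. By Lemma~\ref{linear}$(c)$, it maps $P_0$ into $\widehat S_i$. Since $\widehat S_i/S_i$ is abelian, $[P_0,P_0]$ acts on $S_i$ by inner automorphisms.

As $C_P(L)=1$, it follows that $[P_0,P_0]$ lies in the product of the infinite $S_i$, and so in $E$. Therefore $C\cong G^\circ/E$ is abelian. It is normal in $G$, so $C=1$ and $G^\circ=E$.
\end{proof}

\end{document}
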